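\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\SNP}{\mathrm{SNP}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\Ack}{\mathrm{Ack}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Nar}{\mathrm{Nar}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\Fold}{\mathrm{Fold}}

\begin{document}

\title{On the arity of existential second-order quantifiers\\ over graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Whether guessing relations of higher arity makes existential second-order logic more expressive on finite graphs is a question that goes back to Fagin. It is answered here for strict NP, for both maximal decidable prefix classes, and for the logic of partially ordered connectives. For the full logic it remains open.

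In each of these fragments the arity hierarchy is strict at every level, already on undirected graphs. In particular, some graph property is definable with guessed relations of arity $k+1$ and a universal first-order part, but by no Boolean combination of such sentences of arity $k$, even if these may contain arbitrary first-order tests on the input graph.

A strict arity hierarchy for constraint satisfaction problems over finitely bounded homogeneous structures follows as well.
\end{abstract}

\section{Introduction}\label{section:intro}

Many properties of graphs are verified by exhibiting some additional structure, such as a coloring or an ordering of the vertices, and then checking simple conditions on it. It is natural to ask how complicated this structure has to be. In particular, a graph only relates pairs of vertices, and it is not clear why a certificate should ever have to relate three or more.

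Existential second-order logic makes the question precise. Its sentences have the form $\exists R_1\cdots\exists R_p\,\varphi$ with a first-order formula $\varphi$, and by Fagin's theorem they define exactly the properties in NP \cite{Fagin74}. A sentence is $k$-ary if all guessed relations $R_i$ have arity at most $k$. Fagin asked whether the resulting hierarchy is strict \cite{Fagin75b}. Connectivity separates the first level from the second \cite{Fagin75a}. Ajtai separated level $k$ from level $k+1$ by the parity of a $(k+1)$-ary input relation \cite{Ajtai83}, so his inputs carry more information than the guessed relations can hold. For a fixed input schema the question is open, see \cite{DurandK12}. On graphs, no property in NP is known to require ternary relations.

Two ways of restricting the first-order part have received particular attention: (1) fixing its quantifier prefix and (2) limiting which variables may be arguments of the guessed relations.

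The best known restriction of the first kind is \emph{strict NP} (short: SNP), where $\varphi$ is universal \cite{KolaitisV90,PapadimitriouY91}. It contains all constraint satisfaction problems over finite domains, and every problem in NP is polynomial-time equivalent to a problem in SNP \cite{FederV98}. Its prefix class is contained in the Bernays--Sch\"onfinkel class $\exists^*\forall^*$. This class and the Ackermann class $\exists^*\forall\exists^*$ are the two maximal prefix classes for which satisfiability of relational formulas with equality is decidable \cite{BoergerGG97}.

The second kind of restriction comes from narrow Henkin quantifiers, also called partially ordered connectives \cite{BlassG86,SanduV92}. Sevenster and Tulenheimo identified the logic $\D$ of first-order formulas prefixed by such a connective with the sentences $\exists\vec R\,\forall\vec x\,\psi$ in which $\psi$ is first-order and only the variables $\vec x$ occur as arguments of $\vec R$ \cite{SevensterT06}. They showed that $\D$ captures NP on ordered structures, and that admitting a single existentially quantified argument already yields all of existential second-order logic. They also obtained a strict arity hierarchy for $\D$ from Ajtai's theorem, hence with input relations of growing arity.

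To our knowledge, no separation above the first level has been published for any of these fragments on graphs.

\paragraph{Contributions}
We settle Fagin's question on graphs for all of these fragments. Our main result is that, for every $k\ge1$, some graph property in $(k+1)$-ary SNP is not a Boolean combination of $k$-ary sentences of $\D$, even if their first-order parts may start with additional existential quantifiers (Theorem~\ref{theorem:narrow}). Thus the arity hierarchies of SNP, of the Bernays--Sch\"onfinkel fragment and of $\D$ are strict at every level.

For the first two of these fragments, the separating property is a simple generalization of bipartiteness which can be decided in polynomial time (Theorem~\ref{theorem:snp}). It also yields an arity hierarchy for constraint satisfaction problems (Proposition~\ref{proposition:csp}). A separate counting argument gives strictness for the Ackermann fragment (Proposition~\ref{proposition:ackermann}).

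All results are unconditional. We do not resolve the question for unrestricted first-order parts.

\paragraph{Related Work}
Grohe proved that the arity hierarchies of fixed-point logics are strict on graphs \cite{Grohe96}. Like his queries, ours pass information along a sequence of cliques. His lower bound relies on symmetries of the input, which a guessed linear order destroys. The colorings that we propagate along cliques are known from Joswig's group of projectivities of a simplicial complex \cite{Joswig02}.

Our proofs first make relations of small arity homogeneous by a Ramsey argument and then carry quantifier-free formulas across isomorphic substructures. These two steps also underlie the lower bounds for quantifier-free dynamic programs in \cite{GeladeMS12,ZeumeS13}. The Ramsey theorem that we need is due to Ne\v{s}et\v{r}il and R\"odl \cite{NesetrilR77,NesetrilR83}, and we apply it in the manner familiar from canonical functions \cite{BodirskyPT13}.

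\paragraph{Outline}
Notation is collected in Section~\ref{section:preliminaries}, and the fragments are defined in Section~\ref{section:setting}. Section~\ref{section:snp} contains the lower bound for SNP, which is extended to first-order tests in Section~\ref{section:tests}. Constraint satisfaction and the Ackermann fragment are treated in Section~\ref{section:other}.

\section{Preliminaries}\label{section:preliminaries}

We write $[n]$ for $\{1,\ldots,n\}$. A \emph{schema} is a finite set of relation symbols of positive arity. Structures are finite unless we say otherwise. An \emph{embedding} is an isomorphism onto an induced substructure. Embeddings preserve the truth value of every quantifier-free formula. All formulas may use equality.

A \emph{graph} $H$ is a structure with one symmetric, irreflexive binary relation $E$. Its vertex set is $V(H)$, and $H[X]$ is the subgraph induced by $X\subseteq V(H)$. An \emph{$r$-clique} is a set of $r$ pairwise adjacent vertices. The disjoint union of $G$ and $H$ is denoted by $G\sqcup H$, and we regard both graphs as induced subgraphs of it.

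An \emph{ordered} graph or structure additionally carries a linear order. Let $S$ be a set of $j$ vertices of an ordered graph $H$, and let $\iota_S:[j]\to S$ be the increasing bijection. The \emph{pattern} $A_S$ of $S$ is the graph on $[j]$ for which $\iota_S$ is an embedding into $H$.

The \emph{$\rho$-neighborhood} $N_\rho^H(\vec a)$ of a tuple $\vec a$ is the subgraph of $H$ induced by all vertices at distance at most $\rho$ from some entry of $\vec a$. A first-order formula $\theta(\vec x)$ is \emph{$\rho$-local} if $H\models\theta(\vec a)$ is equivalent to $N_\rho^H(\vec a)\models\theta(\vec a)$, for all $H$ and $\vec a$. It is \emph{local} if it is $\rho$-local for some $\rho$. For Ehrenfeucht--Fra\"iss\'e games we refer to \cite{Libkin04}.

\section{Sentences and Their Arity}\label{section:setting}

A sentence $\exists\vec R\,\varphi$ is \emph{$k$-ary} if every relation in $\vec R$ has arity at most $k$. Neither the number of guessed relations nor the number of first-order variables is bounded.

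\begin{definition}[Prefix fragments]
Let $\psi$ be quantifier-free. A sentence $\exists\vec R\,\forall\vec x\,\psi$ is an \emph{SNP sentence}, a sentence $\exists\vec R\,\exists\vec u\,\forall\vec x\,\psi$ is a \emph{Bernays--Sch\"onfinkel sentence} (short: \emph{BS sentence}), and a sentence $\exists\vec R\,\exists\vec u\,\forall x\,\exists\vec y\,\psi$ is an \emph{Ackermann sentence}. The classes of graph properties defined by $k$-ary sentences of these kinds are $\SNP_k$, $\BS_k$ and $\Ack_k$.
\end{definition}

When such a sentence is satisfied, we call the values chosen for $\vec u$ its \emph{witnesses}.

\begin{definition}[Narrow sentences]
A \emph{test} is a first-order formula over $\{E\}$. A \emph{narrow sentence} has the form $\exists\vec R\,\exists\vec u\,\forall\vec x\,\psi$, where $\psi$ is a Boolean combination of tests and of atomic formulas over $\vec R$. The class of graph properties defined by $k$-ary narrow sentences is $\Nar_k$. The subclass obtained by omitting $\exists\vec u$ is $\D_k$.
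\end{definition}

We write $\BC(\mathcal C)$ for the Boolean closure of a class $\mathcal C$. Both $\BS_k$ and $\D_k$ lie between $\SNP_k$ and $\Nar_k$. The following example introduces the property on which our main lower bounds rest.

\begin{example}\label{example:fold}
Let $r\ge1$. An \emph{$r$-folding} of a graph assigns to every $r$-clique $Q$ a labeling $f_Q:Q\to\{0,\ldots,r\}$, subject to the following condition:
\begin{quote}
for every $(r+1)$-clique $K$ there is a bijection $f_K:K\to\{0,\ldots,r\}$ whose restriction to each $r$-element subset $Q$ of $K$ is $f_Q$.
\end{quote}
A vertex may receive different labels in different cliques. A graph is \emph{$r$-foldable} if it has an $r$-folding, and $\Fold_r$ is the class of these graphs. For instance, $\Fold_1$ is the class of bipartite graphs.

Every proper coloring with $r+1$ colors yields an $r$-folding. The class $\Fold_r$ is closed under induced subgraphs and disjoint unions. It can be decided in polynomial time: the bijection $f_K$ determines $f_{K'}$ whenever $|K\cap K'|=r$, and by symmetry of the labels it does not matter with which bijection such a propagation is started.

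We represent a folding by $r$-ary relations $F_{\vec c}$, one for every $\vec c\in\{0,\ldots,r\}^r$. Here $F_{\vec c}(v_1,\ldots,v_r)$ holds if $Q=\{v_1,\ldots,v_r\}$ is an $r$-clique and $f_Q(v_i)=c_i$ for all $i$. A graph expanded in this way is an \emph{$r$-folded graph}. Arbitrary relations $F_{\vec c}$ represent a folding if and only if
\begin{itemize}
\item they hold only for enumerations of $r$-cliques, and exactly one of them holds for each such enumeration;
\item permuting the enumeration permutes $\vec c$ in the same way; and
\item for every $(r+1)$-clique one of the $(r+1)!$ bijections is as required.
\end{itemize}
These conditions are universal. Hence $\Fold_r$ is in $\SNP_r$.
\end{example}

\section{Lower Bounds for Strict NP}\label{section:snp}

The goal of this section is to show that the arity in Example~\ref{example:fold} cannot be lowered. We begin with a tool that transfers a satisfying choice of relations from one graph to another.

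The idea is the following. Guessed relations of arity $k<r$ amount to a coloring of the sets of at most $k$ vertices, and no such set contains an $r$-clique. Therefore a sufficiently large $r$-foldable graph has a part on which the color of a set depends only on its pattern. This dependence is a rule that can be applied to other ordered graphs. If every small subgraph of such a graph also occurs in the homogeneous part, then a universal formula accepts the result.

In Section~\ref{section:tests} the sentence will be evaluated in a structure built from the graph. We therefore state the tool in that generality.

\begin{definition}[Construction]\label{definition:construction}
A \emph{construction of dimension $d\ge 1$} assigns to every graph $H$ a structure $\Gamma(H)$ over a fixed schema, and to every element of $\Gamma(H)$ a set of at most $d$ vertices of $H$, its \emph{support}. It further assigns to every embedding $e:H\to H'$ an embedding $\Gamma(e):\Gamma(H)\to\Gamma(H')$. We require:
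\begin{itemize}
\item[(C1)] $\Gamma(e'\circ e)=\Gamma(e')\circ\Gamma(e)$.
\item[(C2)] For $X\subseteq V(H)$, the structure $\Gamma(H[X])$ is the substructure of $\Gamma(H)$ induced by the elements whose support is contained in $X$. The inclusion of $H[X]$ in $H$ is mapped to the inclusion of this substructure.
\end{itemize}
Empty graphs and structures are allowed here.
\end{definition}

A construction maps isomorphisms to isomorphisms. The identity $\Gamma(H)=H$ is a construction of dimension $1$, and it is the only one needed for the theorem of this section.

We use the following form of Ramsey's theorem, see also the survey \cite{HubickaK26}. A class of structures is closed under \emph{free amalgamation} if, whenever two of its members induce the same structure on the intersection of their domains, it also contains the structure obtained by taking the union of the domains and of the relations.

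\begin{theorem}[Ne\v{s}et\v{r}il and R\"odl \cite{NesetrilR77,NesetrilR83}]\label{theorem:nr}
Let $\mathcal K$ be a class of structures over some schema that is closed under isomorphisms, induced substructures and free amalgamation. For all ordered members $A$ and $B$ of $\mathcal K$ and every number $c$, there is an ordered member $C$ of $\mathcal K$ with the following property. However the ordered induced copies of $A$ in $C$ are colored with $c$ colors, there is an ordered induced copy of $B$ in which all these copies have the same color.
\end{theorem}

\begin{corollary}\label{corollary:ramsey}
For every ordered $r$-foldable graph $B$ and every number $c$ there is an ordered $r$-foldable graph $C$ with the following property. However the sets of fewer than $r$ vertices of $C$ are colored with $c$ colors, there is an increasing embedding $h:B\to C$ such that, within its image, sets of fewer than $r$ vertices that have the same pattern have the same color.
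\end{corollary}

\begin{proof}
The class of $r$-folded graphs is closed under isomorphisms and induced substructures. It is closed under free amalgamation, because every clique of the union lies in one of the two structures. On a set of fewer than $r$ vertices all relations $F_{\vec c}$ are empty. Hence two such sets induce isomorphic ordered folded graphs exactly if they have the same pattern.

Let $A_1,\ldots,A_p$ be the non-empty patterns with fewer than $r$ vertices that occur in $B$, and let $B_0$ be $B$ together with a folding. For $i=1,\ldots,p$, let $B_i$ be obtained by applying Theorem~\ref{theorem:nr} to $A_i$, $B_{i-1}$ and $c$. We let $C$ be the ordered graph underlying $B_p$. Given a coloring, we find a copy of $B_{p-1}$ in which all sets of pattern $A_p$ have one color, inside it a copy of $B_{p-2}$ in which also all sets of pattern $A_{p-1}$ have one color, and so on. The final copy of $B_0$ is as required.
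\end{proof}

A graph is \emph{$t$-locally $r$-foldable} if all its induced subgraphs with at most $t$ vertices are $r$-foldable.

\begin{lemma}[Transfer lemma]\label{lemma:transfer}
Let $\Gamma$ be a construction of dimension $d$, let $\Phi=\exists\vec R\,\exists\vec u\,\forall x_1\cdots\forall x_\ell\,\psi$ be a $k$-ary BS sentence over its schema with $\ell\ge k$, and let $r>dk$. Further let $G$ be any graph and let $Z$ be a $d\ell$-locally $r$-foldable graph. Then there is an $r$-foldable graph $C$ such that the following holds. If $\Gamma(G\sqcup C)$ satisfies $\Phi$ with witnesses in $\Gamma(G)$, then $\Gamma(G\sqcup Z)$ satisfies $\Phi$.
\end{lemma}

\begin{proof}
For an embedding $e:H\to H'$, let $e^+:\Gamma(G\sqcup H)\to\Gamma(G\sqcup H')$ be the result of extending $e$ by the identity on $G$ and applying $\Gamma$. By (C1) and (C2) we have $(e'\circ e)^+=(e')^+\circ e^+$, and $e^+$ fixes $\Gamma(G)$ pointwise.

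We first choose $C$. Order $Z$ arbitrarily. Let $B$ be the disjoint union of copies of the ordered graphs $Z[X]$ with $|X|\le d\ell$, placed one after the other, and let $e_X:Z[X]\to B$ be the increasing embedding onto the copy of $Z[X]$. The graph $B$ is $r$-foldable. As colors we use the pairs that consist of a pattern $A$ with at most $dk$ vertices and an expansion of $\Gamma(G\sqcup A)$ by relations for $\vec R$. There are finitely many of them. Let $C$ be given by Corollary~\ref{corollary:ramsey} for $B$ and this number of colors.

Now assume that an expansion $\mathcal C$ of $\Gamma(G\sqcup C)$ satisfies $\forall\vec x\,\psi(\vec u,\vec x)$, where $\vec u$ lies in $\Gamma(G)$. We color each set $S\subseteq V(C)$ with $|S|\le dk$ by its pattern $A_S$, together with the unique expansion of $\Gamma(G\sqcup A_S)$ for which $\iota_S^+$ is an embedding into $\mathcal C$. Larger sets are colored arbitrarily. Let $h:B\to C$ be the embedding from Corollary~\ref{corollary:ramsey}. Since $dk<r$, every pattern $A$ with at most $dk$ vertices that occurs in $B$ determines an expansion $A^*$ of $\Gamma(G\sqcup A)$ such that
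\begin{itemize}
\item[$(*)$] for every increasing embedding $e:A\to B$, the map $(h\circ e)^+$ is an embedding of $A^*$ into $\mathcal C$.
\end{itemize}

Next we define an expansion $\mathcal Z$ of $\Gamma(G\sqcup Z)$. Let $R$ be a guessed relation symbol and let $\vec a$ be a tuple of matching length. Let $S$ be the set of those vertices of $Z$ that occur in the supports of the entries of $\vec a$. Then $|S|\le dk\le d\ell$, so $A_S$ occurs in $B$. By (C2), the tuple $\vec a$ lies in $\Gamma(G\sqcup Z[S])$, and hence $\vec a=\iota_S^+(\vec a_0)$ for a unique tuple $\vec a_0$. We let $R(\vec a)$ hold in $\mathcal Z$ if and only if $R(\vec a_0)$ holds in $A_S^*$.

It remains to verify $\psi(\vec u,\vec b)$ in $\mathcal Z$, for an arbitrary $\ell$-tuple $\vec b$. Let $X$ be the set of those vertices of $Z$ that occur in the supports of the entries of $\vec b$. Then $|X|\le d\ell$, and
\[
\pi=(h\circ e_X)^+:\ \Gamma(G\sqcup Z[X])\to\Gamma(G\sqcup C)
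\]
is an embedding that is defined on $\vec b$ and fixes $\vec u$. We claim that it also respects the guessed relations. Let $\vec a$ be a tuple from its domain, and let $S\subseteq X$ and $\vec a_0$ be as above. Then $\pi(\vec a)=(h\circ e_X\circ\iota_S)^+(\vec a_0)$, and $e_X\circ\iota_S$ is an increasing embedding of $A_S$ into $B$. By $(*)$ and the definition of $\mathcal Z$,
\[
\mathcal C\models R(\pi(\vec a))\iff A_S^*\models R(\vec a_0)\iff\mathcal Z\models R(\vec a).
\]
This proves the claim. As $\psi$ is quantifier-free and $\mathcal C\models\psi(\vec u,\pi(\vec b))$, we obtain $\mathcal Z\models\psi(\vec u,\vec b)$.
\end{proof}

\subsection{Locally Foldable Graphs}

To apply the transfer lemma, we need graphs that play the role which long odd cycles play for bipartiteness.

\begin{lemma}\label{lemma:cycle}
For all $r\ge1$ and $t\ge2$ there is a graph that is $t$-locally $r$-foldable but not $r$-foldable.
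\end{lemma}

\begin{proof}
Let $n=t(r+1)+1$. Let $Z$ be the graph on the integers modulo $n$ in which distinct vertices are adjacent if their cyclic distance is at most $r$.

A set $X$ of $p$ vertices, with $1\le p\le t$, leaves $p$ gaps on the cycle. These contain $n-p\ge pr$ vertices, so one of them contains at least $r$. After a rotation we can thus assume that $X\subseteq\{0,\ldots,n-r-1\}$. Two vertices $i<j$ in this range are adjacent only if $j-i\le r$. Hence $i\mapsto i\bmod(r+1)$ is a proper coloring of $Z[X]$, and $Z[X]$ is $r$-foldable.

Suppose that $Z$ has an $r$-folding, and consider the cliques $K_i=\{i,\ldots,i+r\}$. The bijections $f_{K_i}$ and $f_{K_{i+1}}$ agree on the $r$ common vertices. Therefore a vertex $j$ has the same label $g(j)$ in all of $K_{j-r},\ldots,K_j$. Moreover, the remaining label is given to $i$ by $f_{K_i}$ and to $i+r+1$ by $f_{K_{i+1}}$, so $g(i)=g(i+r+1)$. It follows that $g(0)=g(t(r+1))=g(n-1)$. But $0$ and $n-1$ are distinct vertices of $K_{n-1}$, a contradiction.
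\end{proof}

Lemmas~\ref{lemma:transfer} and~\ref{lemma:cycle}, with the identity construction and an empty graph $G$, already show that $\Fold_{k+1}$ is not in $\SNP_k$.

\subsection{Witnesses and Boolean Combinations}

We now strengthen this lower bound.

\begin{theorem}\label{theorem:snp}
For every $k\ge1$, the class $\Fold_{k+1}$ is in $\SNP_{k+1}$ but not in $\BC(\BS_k)$.
\end{theorem}

The theorem is a special case of the next proposition. The additional difficulty is that witnesses may lie anywhere in the structure, whereas the transfer lemma needs them in $\Gamma(G)$. We provide $G$ with enough small components to move them there.

\begin{proposition}\label{proposition:boolean}
Let $\Gamma$ be a construction of dimension $d$, let $\Phi_1,\ldots,\Phi_p$ be $k$-ary BS sentences over its schema, and let $r>dk$. Then there are graphs $G\in\Fold_r$ and $G'\notin\Fold_r$ such that $\Gamma(G)$ and $\Gamma(G')$ satisfy the same sentences among $\Phi_1,\ldots,\Phi_p$.
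\end{proposition}

\begin{proof}
By adding unused variables we can assume that each $\Phi_i$ has exactly $\ell$ existential and $\ell$ universal first-order variables, for some $\ell\ge\max\{k,2\}$. Let $t=d\ell$. We call a graph \emph{rich} if every connected $r$-foldable graph with at most $t$ vertices is isomorphic to at least $2t$ of its components.

\smallskip\noindent
\emph{Claim.} Let $G$ be rich, let $H$ be $t$-locally $r$-foldable, and let $H'$ be any graph, possibly empty. If $\Gamma(G\sqcup H\sqcup H')$ satisfies $\Phi_i$ with witnesses whose supports avoid $H'$, then $\Gamma(G\sqcup H')$ satisfies $\Phi_i$ with witnesses in $\Gamma(G)$.
\smallskip

To prove the claim, let $U$ be the union of the supports of the witnesses, so $|U|\le t$. The graph $H[U\cap V(H)]$ has at most $t$ components, and each is $r$-foldable and has at most $t$ vertices. At most $t$ components of $G$ meet $U$. By richness we can therefore assign to the components of $H[U\cap V(H)]$ distinct isomorphic components of $G$ that avoid $U$. Delete the assigned components from $G\sqcup H$, and also delete all vertices of $H$ outside $U$. The resulting graph $G_0$ contains $U$ and is isomorphic to $G$. By (C2), the witnesses lie in $\Gamma(G_0)$, and $\Gamma(G_0\sqcup H')$ is an induced substructure of $\Gamma(G\sqcup H\sqcup H')$. The universal part of $\Phi_i$ stays true when the guessed relations are restricted to it. An isomorphism from $G_0$ to $G$, extended by the identity on $H'$, now yields the claim.

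Among all rich $r$-foldable graphs, choose $G$ such that $\Gamma(G)$ satisfies as few of the sentences $\Phi_i$ as possible. If $H$ is $r$-foldable, then $G\sqcup H$ is again rich and $r$-foldable. By the claim, every $\Phi_i$ that holds in $\Gamma(G\sqcup H)$ also holds in $\Gamma(G)$. By the choice of $G$, the two structures thus satisfy the same $\Phi_i$.

Let $Z$ be the graph from Lemma~\ref{lemma:cycle} for $r$ and $t$, and let $G'=G\sqcup Z$. This graph is not $r$-foldable. By the claim, every $\Phi_i$ that holds in $\Gamma(G')$ holds in $\Gamma(G)$.

Conversely, assume that $\Phi_i$ holds in $\Gamma(G)$, and let $C$ be the graph given by the transfer lemma for $\Phi_i$, $G$ and $Z$. Let $H$ consist of $t+1$ disjoint copies of $C$. As we have seen, $\Gamma(G\sqcup H)$ satisfies $\Phi_i$. The supports of the witnesses avoid one of the copies of $C$. By the claim, applied with this copy as $H'$, the structure $\Gamma(G\sqcup C)$ satisfies $\Phi_i$ with witnesses in $\Gamma(G)$. The transfer lemma now shows that $\Phi_i$ holds in $\Gamma(G')$.
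\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:snp}]
The upper bound is Example~\ref{example:fold}. For the lower bound, consider a Boolean combination of $k$-ary BS sentences, and apply Proposition~\ref{proposition:boolean} to these sentences with the identity construction and $r=k+1$. The combination has the same truth value in $G$ and $G'$, so it does not define $\Fold_{k+1}$.
\end{proof}

\section{Lower Bounds with First-Order Tests}\label{section:tests}

Tests are not preserved by embeddings of graphs. They might, for instance, tell the homogeneous part of the graph $C$ from the graph $Z$. To extend the lower bound to narrow sentences, we replace every edge by a long wire. Guessed relations can carry information along a wire of any length, whereas a fixed test cannot follow it to its other end.

A vertex on a wire stands for two vertices of the original graph. Thus $k$ arguments reach $2k$ original vertices and $k+1$ arguments reach $2k+2$ of them. This keeps the separation tight.

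\begin{theorem}\label{theorem:narrow}
For every $k\ge1$ there is a graph property that is in $\SNP_{k+1}$ but not in $\BC(\Nar_k)$.
\end{theorem}

We define the encoding first. Then we show that
\begin{itemize}
\item a $(k+1)$-ary SNP sentence recognizes the encodings of $(2k+2)$-foldable graphs, whatever the length of the wires; and
\item local formulas are preserved by embeddings between encodings, once the wires are long enough.
\end{itemize}

\begin{definition}[Wired graph]
A \emph{strip} is a graph on vertices $w_1,\ldots,w_j$ in which $w_i$ and $w_{i'}$ are adjacent if $1\le|i-i'|\le2$. Fix numbers $T\ge3$ and $m\ge5$. An \emph{arm} at a vertex $v$ is a strip of $T$ new vertices, together with an edge from $v$ to its first vertex.

The \emph{wired graph} $\widehat H$ of a graph $H$ contains the vertices of $H$, called \emph{branch vertices}, but none of its edges. Every branch vertex has one arm for each incident edge of $H$, and $m$ further \emph{spare arms}. For every edge of $H$, its two arms are joined at their far ends so that together they form a strip with $2T$ vertices. These strips and the spare arms are the \emph{wires} of $\widehat H$.
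\end{definition}

The branch vertices are exactly the vertices of $\widehat H$ of degree at least five. Every triangle lies within one wire, and any two consecutive vertices of a wire lie in a common triangle.

\begin{lemma}\label{lemma:upper}
For every $k\ge1$ there is a $(k+1)$-ary SNP sentence $\Psi_k$ such that, for all $T\ge3$, $m\ge5$ and all non-empty graphs $H$, the graph $\widehat H$ satisfies $\Psi_k$ if and only if $H$ is $(2k+2)$-foldable.
\end{lemma}

\begin{proof}
Let $r=2k+2$. The sentence guesses binary relations $<$ and $P$, and a $(k+1)$-ary relation $L_{\vec c}$ for every $\vec c\in\{0,\ldots,r\}^r$. The intended meaning of $P(x,v)$ is that $x$ lies on a wire attached to $v$. The sentence states the following.
\begin{enumerate}
\item[(1)] The relation $<$ is a strict linear order, and the relations $L_{\vec c}$ are pairwise disjoint.
\item[(2)] If $v$ has five distinct neighbors and $x$ is adjacent to $v$, then $P(x,v)$.
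\item[(3)] If $P(x,v)$ and $x,y,z$ form a triangle, then $P(y,v)$.
\item[(4)] Let $v_0<\cdots<v_r$, and let $x_{i,j}$ satisfy $P(x_{i,j},v_i)$ and $P(x_{i,j},v_j)$ for all $i<j$. Then there is a permutation $f$ of $\{0,\ldots,r\}$ such that, for all indices $0\le i_1<\cdots<i_r\le r$,
\[
L_{(f(i_1),\ldots,f(i_r))}(x_{i_1,i_2},\,x_{i_3,i_4},\,\ldots,\,x_{i_{r-1},i_r}).
\]
\end{enumerate}
The choice of $f$ is a finite disjunction, so all four conditions are universal.

Assume that $H$ has an $r$-folding. Let $<$ be any linear order and give $P$ its intended meaning. For every $r$-clique $Q=\{v_1<\cdots<v_r\}$ of $H$, put into $L_{(f_Q(v_1),\ldots,f_Q(v_r))}$ all tuples $(x_1,\ldots,x_{k+1})$ in which $x_i$ lies on the wire between $v_{2i-1}$ and $v_{2i}$. Such a tuple determines $Q$, so (1) holds. Conditions (2) and (3) hold by the remarks on degrees and triangles. If the premise of (4) holds, then $K=\{v_0,\ldots,v_r\}$ is a clique of $H$ and $x_{i,j}$ lies on the wire between $v_i$ and $v_j$. We can then take $f(i)=f_K(v_i)$.

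Conversely, assume that (1)--(4) hold. By (2) and (3), the relation $P$ contains at least the intended pairs. For every edge $\{v,w\}$ of $H$ fix one vertex $x_{vw}$ on its wire. For an $r$-clique $Q=\{v_1<\cdots<v_r\}$ of $H$ there is, by (1), at most one $\vec c$ with $L_{\vec c}(x_{v_1v_2},\ldots,x_{v_{r-1}v_r})$. If there is one, let $f_Q(v_i)=c_i$. Otherwise choose $f_Q$ arbitrarily. Condition (4), applied to an $(r+1)$-clique and the fixed vertices on its wires, shows that these labelings form an $r$-folding.
\end{proof}

If $H'$ is an induced subgraph of $H$, then $\widehat{H'}$ is an induced subgraph of $\widehat H$. The spare arms ensure that local formulas do not notice the difference.

\begin{lemma}\label{lemma:local}
Let $\theta$ be a $\rho$-local formula of quantifier rank $q$ with $\ell$ free variables, and assume $T\ge2\rho+2$ and $m\ge q+\ell$. If $H'$ is an induced subgraph of $H$ and $\vec a$ is a tuple from $\widehat{H'}$, then $\widehat{H'}\models\theta(\vec a)$ if and only if $\widehat H\models\theta(\vec a)$.
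\end{lemma}

\begin{proof}
Let $N'$ and $N$ be the $\rho$-neighborhoods of $\vec a$ in $\widehat{H'}$ and $\widehat H$. We call an arm \emph{new} if it is attached to a vertex of $H'$ and belongs to an edge that leaves $H'$. Every edge between $\widehat{H'}$ and the rest of $\widehat H$ joins a branch vertex to the first vertex of a new arm. A path of length at most $\rho$ that starts in $\widehat{H'}$ reaches at most the first $T-3$ vertices of a new arm. Hence it can leave that arm only through the branch vertex by which it entered. In particular, distances up to $\rho$ between vertices of $\widehat{H'}$ are the same in both graphs.

Consider a branch vertex $v$ at distance $\delta<\rho$ from $\vec a$, and an arm at $v$ that is either new, or spare and free of entries of $\vec a$. This arm contributes to $N$ exactly its vertices at distance at most $\rho-\delta$ from $v$. We call this part a \emph{stub} at $v$. All stubs at $v$ are isomorphic, including their attachment to $v$, and within $N$ a stub has no outside neighbor other than $v$. The graph $N$ arises from $N'$ by adding the stubs of the new arms, and $N'$ already has at least $m-\ell\ge q$ stubs at every such $v$.

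Duplicator therefore wins the $q$-round game on $(N',\vec a)$ and $(N,\vec a)$ as follows. A vertex outside the stubs is answered by the same vertex. When Spoiler enters a stub that has not been used so far, it is paired with an unused stub at the same branch vertex in the other graph. Moves in paired stubs are answered by the corresponding vertices. Thus $\theta(\vec a)$ has the same truth value in $N'$ and $N$, and the lemma follows from locality.
\end{proof}

Arbitrary tests are reduced to local formulas by the following consequence of Gaifman's theorem.

\begin{theorem}[Gaifman \cite{Gaifman82}]\label{theorem:gaifman}
Every first-order formula is equivalent, on graphs, to a Boolean combination of local formulas and of sentences $\exists\vec y\,\theta(\vec y)$ with $\theta$ local.
\end{theorem}

In the usual statement, the sentences assert the existence of vertices at pairwise distance greater than $2\rho$ whose $\rho$-neighborhoods satisfy a given formula. They have the form above, since a path of length at most $2\rho$ between two entries of $\vec y$ lies in the $\rho$-neighborhood of $\vec y$.

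\begin{proof}[Proof of Theorem~\ref{theorem:narrow}]
We use the property defined by the sentence $\Psi_k$ of Lemma~\ref{lemma:upper}. Suppose that it is also defined by a Boolean combination $\Theta$ of $k$-ary narrow sentences.

We rewrite all tests in $\Theta$ according to Theorem~\ref{theorem:gaifman}. The sentences $\exists\vec y\,\theta(\vec y)$ that arise depend neither on guessed relations nor on outer variables. A case distinction over their truth values therefore moves them out of the narrow sentences. Let $\theta_1,\ldots,\theta_s$ be all local formulas that occur, and let $\sigma$ consist of $E$ and one relation symbol for each $\theta_i$. If these symbols are interpreted by the formulas $\theta_i$, then $\Theta$ is equivalent to a Boolean combination of $k$-ary BS sentences $\Phi_1,\ldots,\Phi_p$ over $\sigma$. Here the sentences $\exists\vec y\,\theta_i(\vec y)$ count as BS sentences without guessed relations.

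Choose $T\ge3$ and $m\ge5$ so large that Lemma~\ref{lemma:local} applies to all of $\theta_1,\ldots,\theta_s$. Let $\Gamma(H)$ be the graph $\widehat H$, expanded by the relations that these formulas define in it. A branch vertex $v$ and the vertices of its spare arms get the support $\{v\}$. The vertices on the wire between $v$ and $w$ get the support $\{v,w\}$. An embedding of graphs acts on wired graphs by mapping every arm to the corresponding arm, and this action satisfies (C1). Condition (C2) is Lemma~\ref{lemma:local}. As every embedding is an isomorphism followed by an inclusion, each $\Gamma(e)$ is an embedding of $\sigma$-structures. So $\Gamma$ is a construction of dimension $2$.

Proposition~\ref{proposition:boolean}, with $r=2k+2$, yields graphs $G\in\Fold_r$ and $G'\notin\Fold_r$ such that $\Gamma(G)$ and $\Gamma(G')$ satisfy the same $\Phi_i$. Hence $\Theta$ has the same truth value in $\widehat G$ and $\widehat{G'}$. By Lemma~\ref{lemma:upper}, however, $\Psi_k$ holds in $\widehat G$ and fails in $\widehat{G'}$, a contradiction.
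\end{proof}

\begin{corollary}
On graphs, $\SNP_k\subsetneq\SNP_{k+1}$, $\BS_k\subsetneq\BS_{k+1}$ and $\D_k\subsetneq\D_{k+1}$ for every $k\ge1$. The same holds for the Boolean closures of these classes.
\end{corollary}

\section{Lower Bounds for Other Formalisms}\label{section:other}

\subsection{Constraint Satisfaction Problems}

A countable structure is \emph{homogeneous} if every isomorphism between finite induced substructures extends to an automorphism. It is \emph{finitely bounded} if the finite structures that embed into it are the finite models of some universal sentence. Its \emph{arity} is the largest arity in its schema. A \emph{reduct} is a structure on the same domain whose relations are first-order definable in it. The \emph{constraint satisfaction problem} of a structure $M$ asks whether a given finite structure has a homomorphism to $M$.

Reducts of finitely bounded homogeneous structures are the standard setting for constraint satisfaction over infinite domains, see \cite{Bodirsky21} for the basic facts used below. We show that no bound on the arity covers this setting, not even for problems on graphs.

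\begin{proposition}\label{proposition:csp}
For every $r\ge3$ there is a countable graph $M_r$ that is a reduct of a finitely bounded homogeneous structure of arity $r$, such that no reduct of a finitely bounded homogeneous structure of smaller arity has the same constraint satisfaction problem.
\end{proposition}

\begin{proof}
The $r$-folded graphs are the finite models of a universal sentence and are closed under free amalgamation. By Fra\"iss\'e's theorem they are, up to isomorphism, the finite induced substructures of a finitely bounded homogeneous structure of arity $r$. Let $M_r$ be its underlying graph. Every $r$-foldable graph embeds into $M_r$. Conversely, a homomorphism to $M_r$ is injective on cliques, so the folding of $M_r$ can be pulled back along it. Hence a graph has a homomorphism to $M_r$ if and only if it is $r$-foldable.

Suppose that the same holds for a reduct $M$ of a finitely bounded homogeneous structure $M'$ of arity at most $r-1$. Let $\alpha$ be the universal sentence for $M'$. Since $M'$ has quantifier elimination, the relation $E$ of $M$ is defined by a quantifier-free formula $\eta$. A graph has a homomorphism to $M$ if and only if it can be expanded by relations for the schema of $M'$ and by an equivalence relation $\approx$ compatible with them, such that $\alpha$ holds and every edge satisfies $\eta$, with $\approx$ in place of equality. As $r-1\ge2$, this is an $(r-1)$-ary SNP sentence for $\Fold_r$, contrary to Theorem~\ref{theorem:snp}.
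\end{proof}

\subsection{The Ackermann Fragment}

Ackermann sentences are not preserved under passing to substructures, so the transfer lemma does not apply to them. Instead, two models can be glued along a common part, and a counting argument suffices.

\begin{proposition}\label{proposition:ackermann}
On graphs, $\Ack_k\subsetneq\Ack_{k+1}$ for every $k\ge1$.
\end{proposition}

\begin{proof}
Let $r=k+1$. Fix non-isomorphic graphs $B_0$ and $B_1$ on a common vertex set $[b]$ with $b\ge r$, such that both are connected, have no non-trivial automorphism, and have every edge in a triangle. Such graphs exist, because a large random graph has all three properties with high probability (see \cite{ErdosR63} for the second).

A \emph{gadget of type $i$} consists of vertices $y_1,\ldots,y_b$ for which $j\mapsto y_j$ is an embedding of $B_i$, and vertices $z_1,\ldots,z_r$ outside $\{y_1,\ldots,y_b\}$ such that $z_j$ is adjacent to $y_j$. Consider the following property: there is an $r$-ary relation $R$ such that every vertex belongs to a gadget of type $1$ with $R(\vec z)$ or to a gadget of type $0$ with $\neg R(\vec z)$. It is in $\Ack_r$.

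For the lower bound, let $W=[r]\times[n]$ be an independent set. To \emph{attach $B_i$ at} $\vec t\in[n]^r$ means to add a new copy of $B_i$ and to join its $j$-th vertex to $(j,t_j)$, for all $j\le r$. We consider graphs that arise from $W$ by attaching at least one copy at every $\vec t$. In such a graph the edges that lie in triangles are exactly the edges within the attached copies. By the choice of $B_0$ and $B_1$, the only gadgets are therefore the attached copies, each with its own type, its own enumeration and the tuple to which it is attached. Consequently the graph has the property if and only if no $\vec t$ carries copies of both types.

Suppose that a $k$-ary sentence $\Phi=\exists\vec R\,\exists\vec u\,\forall x\,\exists\vec y\,\psi$ defines the property. For $f:[n]^r\to\{0,1\}$, let $G_f$ be obtained by attaching one copy of $B_{f(\vec t)}$ at each $\vec t$, with vertex names $(\vec t,f(\vec t),j)$. Choose relations $\vec R$ and witnesses $\vec u$ that make $\Phi$ true in $G_f$. Let $W_f$ consist of $W$ and of the attached copies that contain a witness. There are polynomially many possibilities for $\vec u$, and $\vec u$ determines the graph induced on $W_f$. As $|W_f|=O(n)$, there are $2^{O(n^k)}$ possibilities for the restriction of $\vec R$ to $W_f$. On the other hand there are $2^{n^{k+1}}$ functions $f$. For large $n$, two functions $f\ne g$ thus lead to the same witnesses and the same restriction.

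Take the union of the expansions of $G_f$ and $G_g$, identifying $W_f$ with $W_g$ and keeping all other vertices distinct. Both expansions are induced substructures of the union and contain $\vec u$. Every vertex $x$ lies in one of them and finds suitable values for $\vec y$ there. So the underlying graph satisfies $\Phi$. But a tuple $\vec t$ with $f(\vec t)\ne g(\vec t)$ carries copies of both types, a contradiction.
\end{proof}

\section{Future Work}

For unrestricted first-order parts it is still open whether binary relations suffice for all graph properties in NP. The transfer lemma needs that a satisfying choice of relations remains satisfying on a small homogeneous part of the input. This fails as soon as a sentence can demand that a guessed relation is a successor relation, so a different method seems to be required.

A more accessible question concerns nesting. Theorem~\ref{theorem:narrow} allows Boolean combinations of partially ordered connectives, but not their use inside tests. A nested connective can follow a wire to its other end, and our encoding no longer hides the graph from it. We do not know whether the arity hierarchy on graphs is strict for arbitrarily nested connectives.

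\end{document}
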